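\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}
\usepackage{microtype}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\EG}{\mathcal{E}\G}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cZ}{\overline{Z}}
\newcommand{\Dirac}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\inflate}{inflate}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lk}{Lk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
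\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Boundary extensions, winding numbers and the class of a fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerson proved that the boundary extension of the fundamental group of a closed, negatively curved spin\(^c\)-manifold is a Dirac class: Baum--Connes localization turns it into the class of a fibre of the Borel fibration. We determine how far this extends. For any group whose universal proper space is co-compact and has a contractible equivariant compactification, we show that the class of a reduced cycle in a fibre is a winding number times the boundary extension class. It follows that Emerson's theorem holds in nonpositive curvature. With coefficients in \(\Q\) or \(\Z/p^k\) it holds, together with his index formula, for all infinite hyperbolic and CAT(0) groups, torsion allowed. Over \(\Z\), a cycle of winding number one exists exactly when \(H^*(\G;\Z\G)\) maps onto \(\Z\). We construct a three-dimensional hyperbolic group for which this fails, and whose boundary extension class is not a sum of fibre classes.
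\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the question of which groups have a boundary extension that is the class of a fibre.

The question comes from Emerson's paper \cite{Em}. He calls a \(\K\)-homology class of a crossed product \(C(X)\rtimes\G\) a \emph{Dirac class} if Baum--Connes localization takes it to the class of a fibre of \(E\G\times_\G X\to B\G\). His main theorem \cite[Theorem 7.2]{Em} says that the class \([\partial_\G]\) of the boundary extension
\begin{equation}
\label{eq:bdext}
0\to \mathcal{K}(l^2\G)\to C(\overline{\G})\rtimes\G\to C(X)\rtimes\G\to 0
\end{equation}
is a Dirac class when \(\G\) acts properly and co-compactly on an equivariantly \(\K\)-oriented, simply connected manifold of negative curvature, and \(X\) is the sphere at infinity. The proof is written for torsion-free groups. The extension itself exists for every hyperbolic group, and one would like a theorem in the same generality.

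We prove a formula which contains Emerson's and needs no curvature bound, no manifold, no orientation and no restriction on torsion. It shows that the boundary extension of every infinite hyperbolic or CAT(0) group is a Dirac class with rational coefficients, and with coefficients modulo any prime power. Over the integers there is one obstruction. It vanishes for many groups, but we show by an example that it does not vanish for all hyperbolic groups.

Here is a fuller account.

Let \(Z\) be a co-compact model for the universal proper \(\G\)-space. In \cite{Em}, \(Z\) is a \(\K\)-oriented manifold, and localization is external product with its Dirac operator. By Poincar\'e duality this is equivalent to Kasparov's inflation map, with values in \(\RKK^\G_*(Z;C(X),\C)\), and inflation makes sense for any \(Z\). On this side of the duality, the class of a fibre is made of two things: the Bott class of a point of \(Z\), and the fundamental class of \(X\). Neither has to be equivariant. For any \(a\in\K^*(Z)\) and \(x\in\K_*(X)\), the sum of the \(\G\)-translates of \(a\otimes x\) is a class
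\[ \Fib(a,x)\in\RKK^\G_*(Z;C(X),\C), \]
and we call a pre-image of it under inflation a Dirac class for the pair \((a,x)\). Emerson's Dirac classes are a special case (Proposition \ref{prop:compare}).

Now suppose that \(X=\cZ\setminus Z\) for a contractible equivariant compactification \(\cZ\). A reduced class \(x\in\K_*(X)\) bounds a unique locally finite class in \(Z\). Pairing this with \(a\) gives a \emph{winding number} \(w(a,x)\). Our main result, Theorem \ref{thm:main}, is that
\begin{equation}
\label{eq:intro}
\Fib(a,x)=w(a,x)\,[\partial_\G]^{\loc},
\end{equation}
where \([\partial_\G]^{\loc}\) is the localized boundary extension class; that with coefficients in \(\Q\) or \(\Z/p^k\) there is always a pair with \(w(a,x)=1\); and that with coefficients in \(\Z\) there is such a pair if and only if
\begin{equation}
\label{eq:criterion}
\Hom\bigl(H^*(\G;\Z\G),\Z\bigr)\neq 0.
\end{equation}
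Here \(\Hom\) refers to homomorphisms of abelian groups.

The sphere at infinity of a Hadamard manifold winds once around each point. So Emerson's theorem holds, with his own definitions, in nonpositive curvature and with torsion (Corollary \ref{cor:npc}). This includes \(\K\)-oriented uniform lattices of higher rank, whose actions on the sphere at infinity are not amenable. Condition \eqref{eq:criterion} also holds for all virtual Poincar\'e duality groups, and for all infinite hyperbolic groups with boundary of dimension at most one.

It does not hold for all hyperbolic groups. In Theorem \ref{thm:example} we give an explicit cube complex of dimension three whose fundamental group is hyperbolic, and for which \([\partial_\G]^{\loc}\) does not even lie in the subgroup generated by all the integral classes \(\Fib(a,x)\), reduced or not. Its boundary has dimension two, the least possible. The mechanism is that the local homology classes of a cycle at consecutive vertices of certain lines are related by a matrix with characteristic polynomial \(t^3-t-2\), and no nonzero orbit of such a matrix consists of integer vectors.

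Rational coefficients are enough for index theory. We therefore obtain, for every infinite hyperbolic group, a formula for the boundary map \(\K_1(C(X)\rtimes\G)\to\Z\) as an index on a fibre (Theorem \ref{thm:index}). This extends the intersection index formula for boundary actions of \cite[\S 8]{Em}.

For general hyperbolic groups, Emerson and Nica \cite{EN} found finitely summable representatives of \([\partial_\G]\), and its order in the torsion-free case is governed by the Gysin sequences of \cite{EM:Euler, EN}. We know of no earlier description of it as the class of a fibre outside the setting of \cite{Em}. The passage from \(\K^*(Z)\) to classes over \(B\G\) is familiar from work on the Novikov conjecture \cite{CGM, EM:descent}. Our proof of \eqref{eq:intro} shares with Emerson's the use of a homotopy between the two projections \(Z\times Z\to Z\), a device which goes back to Kasparov \cite{Kas}. Where he uses a collar built from geodesic rays, we use only that \(a\) has compact support in a contractible space.

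\section{The localization map for groups with co-compact classifying space}
\label{sec:loc}

Throughout, \(\G\) is an infinite discrete group whose universal proper space \(\EG\) has a \(\G\)-finite CW model. We let \(Z\) be any second countable, locally compact, \(\G\)-compact model. Any two such models are properly \(\G\)-homotopy equivalent, and \(H^*_c(Z)\cong H^*(\G;\Z\G)\) by \cite[VIII.7]{Bro}. Cohomology has integer coefficients unless otherwise stated. Crossed products are maximal, so that \(\KK^\G_*(A,B)\cong\KK_*(A\rtimes\G,B)\) when \(\G\) acts trivially on \(B\). All C*-algebras are separable.

Kasparov groups are \(\Z/2\)-graded. We write \(f\cdot g\) for the composition product, read from left to right, and \(f\otimes g\) for the external product. Thus
\begin{equation}
\label{eq:sign}
(f\otimes 1)\cdot(1\otimes g)=(-1)^{|f||g|}\,(1\otimes g)\cdot(f\otimes 1).
\end{equation}
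Identity factors and permutations of tensor factors are sometimes suppressed. If \(A\) is a \(\G\)-C*-algebra, \(A_0\) denotes \(A\) with the trivial action. If \(\tau\) is an equivariant class, \(\tau_0\) denotes the underlying non-equivariant class.

For a \(\G\)-space \(W\), the group \(\RKK^\G_*(W;A,B)\) of \cite{Kas} is made of equivariant families of cycles for \(\KK_*(A,B)\) parameterized by \(W\). It is a contravariant homotopy functor of \(W\), for \(\G\)-maps which need not be proper. Taking constant families gives the \emph{inflation map}
\[ \inflate\colon \KK^\G_*(A,B)\to\RKK^\G_*(Z;A,B), \]
which respects both products. It is our localization map. We use the following facts, from \cite[\S\S 7--8]{MN} and, for the last one, \cite{Tu} (see also \cite[Remark 5.2]{Em}).

\begin{itemize}
\item[(L1)] If \(f\) is a \emph{weak equivalence}, that is, invertible in \(\KK^H\) for every finite subgroup \(H\), then \(\inflate(f)\) is invertible.
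\item[(L2)] Inflation is bijective if \(A\) is proper.
\item[(L3)] Suppose that \(\G\) has a dual-Dirac morphism, and let \(\gamma\) be its \(\gamma\)-element. Then inflation is bijective if \(B\) is proper. It is always injective on the classes fixed by \(\gamma\), and these include the classes which factor through a proper algebra.
\item[(L4)] Inflation is bijective if \(A=C(X)\) for a compact amenable \(\G\)-space \(X\).
\end{itemize}

Fix \(z_0\in Z\) and let \(o\colon\G\to Z\) be the orbit map at \(z_0\). The representation on \(l^2\G\) defines a generator \([\G]\) of \(\KK^\G_0(C_0(\G),\C)\cong\Z\). As in \cite{Em}, put
\[ [\ev]:=o^*\cdot[\G]\in\KK_0^\G(C_0(Z),\C). \]
The projection \(P\in C_0(Z)\rtimes\G\) defined by a cut-off function acts on \(l^2\G\) with rank one, so
\begin{equation}
\label{eq:cutoff}
\langle [P],[\ev]\rangle=1.
\end{equation}

\subsection{Coefficients}
We let \(R\) be one of the rings \(\Z\), \(\Q\), \(\Z/p^k\), with \(p\) prime. From now on \(B\) denotes, respectively, \(\C\), the universal UHF algebra, or the Cuntz algebra \(\mathcal{O}_{p^k+1}\), with the trivial action. Then \(\K_0(B)=R\), with \([1_B]=1\), and \(\K_1(B)=0\). For a locally compact space \(W\) we set
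\[ \K^i(W;R):=\KK_i(\C,C_0(W)\otimes B),\qquad \K_j(W;R):=\KK_j(C_0(W)\otimes B,B). \]
For finite \(R\) the second group is larger than the customary one. It is chosen so that composition gives a pairing
\[ \langle a,c\rangle:=a\cdot c\in \K_*(B)=R. \]
By the Universal Coefficient Theorem \cite{RS}, every homomorphism \(\K^i(W;R)\to R\) has the form \(\langle\,\cdot\,,c\rangle\). We omit \(R\) from the notation when \(R=\Z\).

\section{Fibre classes and Dirac classes for actions}
\label{sec:fibre}

In this section we define the class of a fibre without assuming that \(Z\) is a manifold, compute it for the action of \(\G\) on \(Z\), and compare the definition with Emerson's.

\subsection{Definition of the class of a fibre}
Let \(a\in\K^i(Z;R)\). Represent it by a Hilbert \(C_0(Z)\otimes B\)-module \(E\) and a self-adjoint operator \(F\) with \(F^2-1\) compact. Pull \((E,F)\) back along the map
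\[ Z\times\G\to Z,\qquad (z,g)\mapsto g^{-1}z. \]
This map is invariant under the diagonal action of \(\G\). Its restriction to \(L\times\G\) is proper for each compact \(L\subset Z\). The pull-back is therefore a cycle for a class
\[ \hat a\in\RKK^\G_i(Z;\C,C_0(\G)\otimes B), \]
which depends only on \(a\).

For a \(\G\)-C*-algebra \(A\), the formula \((\theta_A\varphi)(g)=g^{-1}(\varphi(g))\) defines an equivariant isomorphism \(\theta_A\colon C_0(\G)\otimes A\to C_0(\G)\otimes A_0\). For \(\tau\in\KK_*^\G(A',A)\) we have
\begin{equation}
\label{eq:theta}
(1_{C_0(\G)}\otimes\tau)\cdot\theta_A=\theta_{A'}\cdot(1_{C_0(\G)}\otimes\tau_0).
\end{equation}
Indeed, if \(\tau\) has operator \(F'\), the same formula identifies the two Hilbert modules and carries \(1\otimes F'\) to the family \((g^{-1}(F'))_{g\in\G}\), which is a locally compact perturbation of \(1\otimes F'\). Given a non-equivariant class \(x\in\KK_j(A\otimes B,B)\), put
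\[ \check x:=\theta_A\cdot([\G]\otimes x)\in\KK_j^\G(C_0(\G)\otimes A\otimes B,B). \]

\begin{definition}
\label{def:fibre}
The \emph{fibre class} of the pair \((a,x)\) is
\[ \Fib(a,x):=(-1)^{i(i+j)}\,(\hat a\otimes 1_A)\cdot\inflate(\check x)\in\RKK^\G_{i+j}(Z;A,B). \]
A \emph{Dirac class for \((a,x)\)} is a class in \(\KK^\G_{i+j}(A,B)\cong\KK_{i+j}(A\rtimes\G,B)\) whose inflation is \(\Fib(a,x)\).
\end{definition}

The fibre class is additive in \(a\) and in \(x\), and is compatible with a change of the model \(Z\).

\begin{example}
\label{ex:geometric}
Let \(\G\) be torsion-free, \(R=\Z\) and \(A=C(X)\). Then \(\RKK^\G_*(Z;C(X),\C)\) consists of families of \(\K\)-homology cycles on the fibres of \(Z\times_\G X\to\G\backslash Z\). Suppose that \(z\in Z\) has a Euclidean neighbourhood, with Bott class \(\beta_z\in\K^*(Z)\). The family \(\Fib(\beta_z,x)\) is supported in a small ball around the image of \(z\). Over this ball it is, up to sign, the product of the Bott class with the cycle \(x\) in the fibre.

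If \(Z\) is a \(d\)-dimensional complex and \(H^*_c(Z)\) is concentrated in degree \(d\), then the classes \(\beta_z\) of the open \(d\)-cells generate \(\K^*(Z)\). In that case all fibre classes are sums of classes of this kind.
\end{example}

\begin{lemma}
\label{lem:natural}
Let \(a\) and \(x\) be as above.
\begin{itemize}
\item[a)] \(\inflate(\tau)\cdot\Fib(a,x)=\Fib(a,\tau_0\cdot x)\) for all \(\tau\in\KK^\G_k(A',A)\).
\item[b)] \(\Fib(ha,hx)=\Fib(a,x)\) for all \(h\in\G\).
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, moving \(\tau\) past \(\hat a\) costs the sign \((-1)^{ik}\), which changes \((-1)^{i(i+j)}\) into \((-1)^{i(i+j+k)}\). By \eqref{eq:theta}, \((1\otimes\tau)\cdot\check x=(\tau_0\cdot x)\check{\ }\). This proves a).

The component of \(\hat a\) at \(g\in\G\) is the translate of the cycle \(a\) by \(g\), and likewise for \(\check x\). Replacing \((a,x)\) by \((ha,hx)\) re-indexes both families by \(g\mapsto gh\). This is an equivariant automorphism of \(C_0(\G)\), and it cancels in the product. This proves b).
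\end{proof}

\subsection{Fibre classes for the universal proper action}
Forgetting that \(\hat a\) is \(C_0(Z)\)-linear gives a class
\[ \bar a\in\KK^\G_i\bigl(C_0(Z),C_0(\G)\otimes C_0(Z)\otimes B\bigr). \]

\begin{lemma}
\label{lem:abar}
We have \(\hat a\otimes 1_{C_0(Z)}=\inflate(\bar a)\) and \(\bar a\cdot\theta_{C_0(Z)}=o^*\otimes a\).
\end{lemma}

\begin{proof}
Write \(D=C_0(\G)\otimes B\). Forgetting linearity over the second factor defines a map
\[ \RKK^\G_*(Z\times Z;\C,D)\to\RKK^\G_*(Z;C_0(Z),C_0(Z)\otimes D). \]
On cycles, it sends \(\pr_1^*\hat a\) to \(\hat a\otimes 1_{C_0(Z)}\) and \(\pr_2^*\hat a\) to \(\inflate(\bar a)\). Since \(Z\) is universal, \(\pr_1\) and \(\pr_2\) are \(\G\)-homotopic. This gives the first equation.

By continuity of \(\K\)-theory, we may represent \(a\) by a cycle \((E,F)\) over \(C_0(U)\otimes B\), where \(U\subset Z\) is open with compact closure. The isomorphism \(\theta_{C_0(Z)}\) is the substitution \(z=gy\). Hence \(\bar a\cdot\theta_{C_0(Z)}\) is represented by \((C_0(\G)\otimes E,1\otimes F)\), with \(\G\) acting on the first factor only, and with \(f\in C_0(Z)\) acting as multiplication by the function \((g,y)\mapsto f(gy)\).

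As \(Z\) is contractible, there is a homotopy \(\kappa_t\colon\overline{U}\to Z\) from the inclusion to the constant map with value \(z_0\). At time \(t\), let \(f\) act as multiplication by \((g,y)\mapsto f(g\kappa_t(y))\). This representation is equivariant and commutes with \(1\otimes F\). The image of the homotopy is compact, so for \(f\in C_c(Z)\) the function vanishes, for all \(t\) and \(y\), outside a finite set of \(g\). Its product with \(1\otimes(F^2-1)\) is therefore compact. We obtain a homotopy of Kasparov cycles, and at \(t=1\) the cycle represents \(o^*\otimes a\).
\end{proof}

\begin{proposition}
\label{prop:key}
For all \(a\in\K^i(Z;R)\) and \(c\in\K_j(Z;R)\),
\[ \Fib(a,c)=\inflate\bigl([\ev]\otimes\langle a,c\rangle\bigr)\in\RKK^\G_{i+j}(Z;C_0(Z),B). \]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:abar}, \((-1)^{i(i+j)}\Fib(a,c)\) is the inflation of
\[ \bar a\cdot\theta_{C_0(Z)}\cdot([\G]\otimes c)=(o^*\otimes a)\cdot([\G]\otimes c)=[\ev]\otimes\langle a,c\rangle. \]
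If \(i+j\) is even the sign is \(+1\). If it is odd, then \(\langle a,c\rangle\in\K_1(B)=0\).
\end{proof}

When \(Z\) is a \(\K\)-oriented manifold, \(a\) is its Bott class and \(c\) is its fundamental class, this corresponds to Emerson's computation of the Dirac class of \(\G\ltimes Z\) in \cite[\S 6.5]{Em}.

\subsection{K-oriented groups}
Let \((\G,Z)\) be a smooth \(\K\)-oriented group of dimension \(d\) in the sense of \cite[Definition 2.1]{Em}. That is, \(Z\) is a smooth \(d\)-manifold with an equivariant \(\K\)-orientation. Let \([Z]\in\KK_d^\G(C_0(Z),\C)\) be the class of its Dirac operator, and let \(\beta\in\K^d(Z)\) be the Bott class at \(z_0\), so that \(\langle\beta,[Z]_0\rangle=1\).

Emerson's localization map is \(\Dirac(f)=([Z]\otimes 1)\cdot f\). Given an \(n\)-manifold \(X\) with a transverse Dirac class \([X]\in\KK^\G_n(C(X),\C)\), he calls \(f\) a Dirac class of the action if \(\Dirac(f)=[\ev]\otimes[X]\); see \cite[Definition 6.1]{Em}.

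\begin{proposition}
\label{prop:compare}
Let \(X\) be a compact \(\G\)-space and \([X]\) any class in \(\KK^\G_n(C(X),\C)\). Then \(f\in\KK^\G_{d+n}(C(X),\C)\) is a Dirac class for \((\beta,[X]_0)\) if and only if
\[ \Dirac(f)=(-1)^{dn}\,[\ev]\otimes[X]. \]
In particular the two definitions agree up to sign, and agree exactly when \(n=d-1\).
\end{proposition}

\begin{proof}
Kasparov's Poincar\'e duality isomorphism
\[ \PD\colon\RKK^\G_*(Z;C(X),\C)\to\KK^\G_{*+d}(C_0(Z\times X),\C) \]
forgets \(C_0(Z)\)-linearity and then composes with \([Z]\); see \cite{Kas} or \cite[\S 2.1]{Em}. By \eqref{eq:sign}, \(\PD(\inflate f)=(-1)^{d(d+n)}\Dirac(f)\).

Put \(x=[X]_0\). By \eqref{eq:theta}, \(\check x=[\G]\otimes[X]\). By \eqref{eq:theta} and Lemma \ref{lem:abar},
\[ \bar\beta\cdot(1_{C_0(\G)}\otimes[Z])=(o^*\otimes\beta)\cdot(1_{C_0(\G)}\otimes[Z]_0)=o^*. \]
Moving \([Z]\) past \(\check x\), we find
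\[ \PD\bigl(\Fib(\beta,x)\bigr)=(-1)^{d(d+n)+dn}\,(o^*\otimes 1)\cdot\check x=(-1)^{d(d+n)+dn}\,[\ev]\otimes[X]. \]
The result follows because \(\PD\) is injective.
\end{proof}

\section{Dirac classes for boundary actions}
\label{sec:boundary}

By a \emph{boundary} of \(\G\) we mean a space \(X=\cZ\setminus Z\), where \(\cZ\) is a metrizable, equivariant compactification of \(Z\) which is contractible. The contraction need not be equivariant for any subgroup.

The main examples are the Gromov boundary of a hyperbolic group, with \(Z\) a Rips complex, and the visual boundary of a proper CAT(0) space \(Z\) on which \(\G\) acts properly and co-compactly by isometries. See \cite[\S 2]{EM:Euler}, and \cite{Ont} for the existence of a \(\G\)-finite CW model in the second case. In both cases \(\G\) has a dual-Dirac morphism \cite[Theorem 14]{EM:coassembly}.

A boundary gives an equivariant extension
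\begin{equation}
\label{eq:ext}
0\to C_0(Z)\xrightarrow{\ j\ } C(\cZ)\xrightarrow{\ q\ } C(X)\to 0.
\end{equation}
Pushing it out along \(o^*\) and taking crossed products gives the boundary extension \eqref{eq:bdext}. In \S\ref{subsec:ext} we attach to it a localized class
\[ [\partial_\G]^{\loc}\in\RKK^\G_1(Z;C(X),\C). \]
If \(\G\) has a dual-Dirac morphism, this is the inflation of the boundary extension class \([\partial_\G]\in\K^1(C(X)\rtimes\G)\).

Call \(x\in\K_*(X;R)\) \emph{reduced} if its image in \(\K_*(\mathrm{pt};R)\) is zero. Since \(\cZ\) is contractible and \(X\) is nonempty, the connecting map \(\partial\colon\K_*(Z;R)\to\K_{*+1}(X;R)\) of \eqref{eq:ext} is an isomorphism onto the group of reduced classes. We define the \emph{winding number} of a reduced class \(x=\partial c\) around \(a\in\K^*(Z;R)\) by
\[ w(a,x):=\langle a,c\rangle\in R. \]

\begin{theorem}
\label{thm:main}
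Let \(X\) be a boundary of \(\G\).
\begin{itemize}
\item[a)] For every \(a\in\K^*(Z;R)\) and every reduced \(x\in\K_*(X;R)\),
\[ \Fib(a,x)=[\partial_\G]^{\loc}\otimes w(a,x)\in\RKK^\G_*(Z;C(X),B). \]
\item[b)] If \(R=\Q\) or \(R=\Z/p^k\), there is a pair with \(w(a,x)=1\).
\item[c)] If \(R=\Z\), there is a pair with \(w(a,x)=1\) if and only if \(\Hom(H^*(\G;\Z\G),\Z)\neq 0\). Otherwise \(\Fib(a,x)=0\) for all \(a\) and all reduced \(x\).
\end{itemize}
In particular, if \(\G\) has a dual-Dirac morphism, for instance if it is hyperbolic or CAT(0), then \([\partial_\G]\otimes[1_B]\) is a Dirac class for every pair of winding number one.
\end{theorem}

For the Gromov boundary of a hyperbolic group the Dirac class is unique, by (L4) and amenability of the action \cite{Ada}.

\subsection{Remarks on the class of the extension}
\label{subsec:ext}
The extension \eqref{eq:ext} need not have an equivariant completely positive splitting, so we work with the mapping cone \(C_q\) of \(q\). Let \(e\colon C_0(Z)\to C_q\) be the usual inclusion. Let \(\iota\in\KK^\G_1(C(X),C_q)\) be the Bott element followed by the inclusion of the suspension of \(C(X)\). For a semisplit extension \(e\) is invertible, and we choose the sign of \(\iota\) so that the class of the extension is then \(\iota\cdot e^{-1}\). In particular \(\partial c=\iota_0\cdot e_0^{-1}\cdot c\). Note that \(q\cdot\iota=0\).

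A completely positive splitting of \eqref{eq:ext} exists, and can be averaged over any finite subgroup. So \(e\) is a weak equivalence, and by (L1) we may define
\[ [\partial_Z]^{\loc}:=\inflate(\iota)\cdot\inflate(e)^{-1},\qquad [\partial_\G]^{\loc}:=[\partial_Z]^{\loc}\cdot\inflate([\ev]). \]

Suppose that \(\G\) has a dual-Dirac morphism. By (L3) there is a unique \(r\in\KK^\G_0(C_q,C_0(Z))\) which inflates to \(\inflate(e)^{-1}\), and \(e\cdot r=1\) by (L2). Put
\[ [\partial_Z]:=\iota\cdot r,\qquad [\partial_\G]:=[\partial_Z]\cdot[\ev]. \]
These inflate to the two localized classes.

To see that \([\partial_\G]\) is the class of \eqref{eq:bdext}, recall that the maximal crossed product preserves extensions and mapping cones. If the crossed product of \eqref{eq:ext} is semisplit, then \(e\rtimes\G\) is invertible in \(\KK\), and its inverse must be the descent of \(r\). So \([\partial_Z]\) descends to the class of that extension, and by naturality \([\partial_\G]\) is the class of \eqref{eq:bdext}. This applies when the action on \(X\) is amenable, so for hyperbolic groups our class is the one studied in \cite{Em, EN}. In general the same argument runs in E-theory \cite{CH}, where every extension has a class, and shows that \([\partial_\G]\) maps to the E-theory class of \eqref{eq:bdext}.

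We will need the order of the boundary class. The next result is a consequence of the work of Emerson and Meyer; for hyperbolic groups compare the Gysin sequence of \cite{EN}.

\begin{proposition}
\label{prop:order}
Let \(\G\) be torsion-free and act simplicially on a triangulation of \(Z\). Then \(k[\partial_\G]^{\loc}=0\) if and only if \(k\in\chi(\G)\Z\).
\end{proposition}

\begin{proof}
By the Puppe sequence of \(q\), \(k[\partial_\G]^{\loc}=0\) if and only if \(k\inflate([\ev])\) factors through \(\inflate(j)\). The unit map \(\upsilon\colon\C\to C(\cZ)\) is a weak equivalence. It is shown in \cite[\S 3]{EM:Euler} that \(\inflate(j)\cdot\inflate(\upsilon)^{-1}\) is the inflation of the equivariant Euler characteristic of \(Z\). By the combinatorial formula of the same paper, for a free action this Euler characteristic is \(\chi(\G)[\ev]\).

So the classes which factor through \(\inflate(j)\) are the classes \(\chi(\G)\inflate([\ev])\cdot\zeta\) with \(\zeta\in\RKK^\G_0(Z;\C,\C)\). By (L2), \(\inflate([\G])\cdot\zeta\) is an integer multiple of \(\inflate([\G])\). Hence these classes are exactly the multiples of \(\chi(\G)\inflate([\ev])\). Finally, \(\inflate([\ev])\) has infinite order, by (L2) and \eqref{eq:cutoff}.
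\end{proof}

\subsection{Non-vanishing of the K-theory of the classifying space}
In this subsection we take \(Z\) to be a \(\G\)-finite CW complex, as we may.

\begin{lemma}
\label{lem:chern}
There is a homomorphism \(\K^*(Z)\to H^*_c(Z)\) whose kernel and cokernel have finite exponent.
\end{lemma}

\begin{proof}
Fix \(m>\dim Z+2\). For each \(l\), the class \(l!\,\mathrm{ch}_l\) is an integral polynomial in the Chern classes. So on spaces of dimension at most \(m\), the multiple \(m!\,\mathrm{ch}\) of the Chern character lifts naturally to integral cohomology. The lift is additive and compatible with Bott periodicity, because these are identities in the torsion-free groups \(H^*(BU\times BU)\) and \(H^*(S^2\wedge BU)\). It therefore commutes with the exact sequences of the skeletal filtration of \(Z\). For a disjoint union of open cells it is multiplication by \(m!\) on a free abelian group. Now use induction on the skeleta and the Five Lemma modulo the Serre class of groups of finite exponent.
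\end{proof}

Let \(\Cl_0\) be the class of torsion abelian groups. For a prime \(p\), let \(\Cl_p\) be the class of abelian groups \(G\) for which the two chains of subgroups \(\ker(p^n)\) and \(p^nG\) are eventually constant. By Fitting's lemma, this says that \(G=G'\oplus G''\) with \(p\) nilpotent on \(G'\) and invertible on \(G''\). The first description shows that \(\Cl_p\) is closed under extensions. The decomposition is preserved by homomorphisms, so \(\Cl_p\) is also closed under kernels and cokernels.

\begin{lemma}
\label{lem:nonvanishing}
The group \(\K^*(Z)\) belongs neither to \(\Cl_0\) nor to any \(\Cl_p\).
\end{lemma}

\begin{proof}
Let \(\Cl\) be one of these classes. It is closed under kernels, cokernels and extensions. It contains all groups of finite exponent, and no infinite finitely generated group. If a \(\Z\G\)-module lies in \(\Cl\), then so do the homology groups of \(\G\) with coefficients in it.

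Suppose that \(\K^*(Z)\in\Cl\). By Lemma \ref{lem:chern}, \(H^t_c(Z)\in\Cl\) for all \(t\). Let \(C^*_c\) be the bounded complex of finitely supported cellular cochains on \(Z\), and let \(\mathbb{H}_*\) be the hyperhomology of \(\G\) with coefficients in it. The spectral sequence
\[ H_s(\G;H^t_c(Z))\Rightarrow\mathbb{H}_{s-t} \]
has finitely many nonzero rows, so \(\mathbb{H}_0\in\Cl\).

On the other hand, \(C^t_c\) is a finite sum of modules induced from the orientation characters of finite cell stabilizers. By Shapiro's lemma, \(H_s(\G;C^t_c)\) is finitely generated, and it is finite for \(s>0\). The other hyperhomology spectral sequence shows that \(\mathbb{H}_0\) is finitely generated and that
\[ \mathbb{H}_0\otimes\Q\cong H^0\bigl((C^*_c\otimes\Q)_\G\bigr). \]
Summing over \(\G\) identifies \((C^*_c\otimes\Q)_\G\) with the complex of all invariant rational cochains on \(Z\), whose \(H^0\) is \(\Q\). So \(\mathbb{H}_0\) is finitely generated and infinite, a contradiction.
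\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) Write \(x=\partial c\), and put \(c'=e_0^{-1}\cdot c\in\KK_*(C_q\otimes B,B)\). Then \(c=e_0\cdot c'\) and \(x=\iota_0\cdot c'\). Lemma \ref{lem:natural}, applied to \(\iota\) and to \(e\), gives
\[ \Fib(a,x)=\inflate(\iota)\cdot\Fib(a,c')=\inflate(\iota)\cdot\inflate(e)^{-1}\cdot\Fib(a,c). \]
By Proposition \ref{prop:key}, the right side is
\[ [\partial_Z]^{\loc}\cdot\inflate\bigl([\ev]\otimes\langle a,c\rangle\bigr)=[\partial_\G]^{\loc}\otimes w(a,x). \]

b) By the Universal Coefficient Theorem, it suffices to find a homomorphism \(\K^i(Z;R)\to R\) which takes the value \(1\), for \(i=0\) or \(i=1\). Put \(G=\K^*(Z)\). For \(R=\Q\) we have \(\K^*(Z;\Q)=G\otimes\Q\), which is nonzero because \(G\notin\Cl_0\).

For \(R=\Z/p^k\) there is an exact sequence
\[ 0\to G/p^kG\to\K^*(Z;R)\to\ker(p^k\colon G\to G)\to 0. \]
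If neither outer group had an element of order \(p^k\), we would have \(p^{k-1}G=p^kG\) and \(\ker(p^{k-1})=\ker(p^k)\). Then \(G\in\Cl_p\), contrary to Lemma \ref{lem:nonvanishing}. So some \(\K^i(Z;R)\) has an element of order at least \(p^k\). This group is a \(p\)-group of finite exponent, hence a direct sum of cyclic groups, and one of the summands maps onto \(\Z/p^k\).

c) By Lemma \ref{lem:chern}, \(\Hom(\K^*(Z),\Z)\) is nonzero if and only if \(\Hom(H^*_c(Z),\Z)\) is. If so, then some \(\K^i(Z)\) maps onto \(\Z\), and we conclude as in b). If not, every winding number is zero, and a) applies.
\end{proof}

\begin{remark}
For torsion-free \(\G\), part b) is enough to characterize the integral class \([\partial_\G]^{\loc}\). The group \(\RKK^\G_*(Z;C(X),\C)\) sits in a long exact sequence with \(\K^*(\G\backslash Z)\) and \(\K_*(\G\backslash Z)\), so it is finitely generated. Its elements are therefore determined by their reductions modulo all prime powers.
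\end{remark}

\subsection{Groups of nonpositive curvature}
We now state the case of Theorem \ref{thm:main} that can be phrased entirely in the terms of \cite{Em}. There, a \emph{\(\KK\)-orientation} of an action on \(X\) makes \(Z\times X\to Z\) into an equivariant bundle of smooth \(\K\)-oriented manifolds. A \emph{transverse Dirac class} is a class in \(\KK_*^\G(C(X),\C)\) which inflates to the wrong-way class of this projection.

\begin{corollary}
\label{cor:npc}
Let \((\G,Z)\) be a smooth \(\K\)-oriented group, possibly with torsion, such that \(Z\) has an invariant metric of nonpositive curvature. Then the action on the sphere at infinity \(X\) has a \(\KK\)-orientation, with transverse Dirac class \([X]=[\partial_Z]\cdot[Z]\), and
\[ \Dirac([\partial_\G])=[\ev]\otimes[X]. \]
Thus \([\partial_\G]\) is a Dirac class of the action in Emerson's sense. It is the only one fixed by \(\gamma\).
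\end{corollary}

\begin{proof}
The orientation is obtained as in \cite[\S 7]{Em}. The exponential maps extend to an equivariant homeomorphism, over \(Z\), from the fibrewise radial compactification of \(TZ\) onto \(Z\times\cZ\). So \(Z\times\cZ\) is an equivariant bundle of smooth discs with an equivariant collar, and \(Z\times X\) is identified with the unit sphere bundle. Let \(s\colon Z\times X\to Z\times Z\) be the fibrewise embedding of the unit spheres. By \cite[\S 7.2]{Em}, the inflation of \eqref{eq:ext} is equivariantly semisplit, and its class \([\partial_Z]^{\loc}\) is \(s!\), for the appropriate orientation of the normal line. This orientation and the \(\K\)-orientation of \(Z\) together \(\K\)-orient the spheres. By functoriality of wrong-way maps, \(\inflate([X])=s!\cdot\inflate([Z])\) is the wrong-way class of \(Z\times X\to Z\).

Since \([X]_0=\partial[Z]_0\), we have \(w(\beta,[X]_0)=1\). The formula follows from Theorem \ref{thm:main} and Proposition \ref{prop:compare}, with \(n=d-1\). The last assertion follows from (L3), because \([\partial_\G]\) factors through \(C_0(Z)\).
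\end{proof}

The curvature was needed only to identify \([X]\) with a family of Dirac operators. The equation \(\Dirac([\partial_\G])=[\ev]\otimes([\partial_Z]\cdot[Z])\) holds for every boundary of a smooth \(\K\)-oriented group with a dual-Dirac morphism, whether or not the boundary is a manifold.

\subsection{Other integral examples}

\begin{corollary}
\label{cor:integral}
Let \(X\) be a boundary of \(\G\). Then \([\partial_\G]^{\loc}\) is an integral fibre class in each of the following cases.
\begin{itemize}
\item[a)] \(\G\) is virtually a Poincar\'e duality group, orientable or not.
\item[b)] \(X\) is disconnected.
\item[c)] \(\G\) is hyperbolic, \(X\) is its Gromov boundary, and \(\check H^1(X)\neq 0\) or \(\dim X\le 1\).
\end{itemize}
\end{corollary}

\begin{proof}
We check \eqref{eq:criterion}. In case a), \(H^*(\G;\Z\G)\cong\Z\). In general, since \(\cZ\) is contractible, \(H^{*+1}(\G;\Z\G)\) is the reduced \v{C}ech cohomology of \(X\). In case b), evaluate on the difference of two points in different components.

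In case c) we may assume \(X\) connected. Its reduced cohomology is nonzero by Lemmas \ref{lem:chern} and \ref{lem:nonvanishing}, so \(\dim X\le 1\) implies \(\check H^1(X)\neq 0\). The space \(X\) is locally connected \cite{BM, Bow, Swa}, hence locally path-connected. By the lifting criterion, an essential map \(X\to S^1\) is essential on some loop. Evaluation on this loop is a nonzero homomorphism \(\check H^1(X)\to\Z\).
\end{proof}

\begin{example}
Let \(\G\) be free, \(Z\) a tree, and \(a\) the Bott class of an open edge. For two ends \(\xi_\pm\), the class \([\xi_+]-[\xi_-]\) bounds the geodesic joining them. So the difference of these two points of the fibre is \(\pm[\partial_\G]^{\loc}\) if the edge separates \(\xi_+\) from \(\xi_-\), and is zero otherwise.
\end{example}

\section{A hyperbolic group whose boundary class is not a Dirac class}
\label{sec:example}

In this section \(R=\Z\). We show that Emerson's theorem does not extend integrally to all hyperbolic groups, even if one allows arbitrary cycles in the fibre and arbitrary sums of fibre classes.

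\begin{theorem}
\label{thm:example}
There is a compact, nonpositively curved cube complex \(M\) of dimension three, with torsion-free hyperbolic fundamental group \(\G\), such that:
\begin{itemize}
\item[a)] \(H^i(\G;\Z\G)=0\) for \(i\neq 3\), and \(\Hom(H^3(\G;\Z\G),\Z)=0\).
\item[b)] The boundary extension class \([\partial_\G]\) has order \(2^{284}\). In particular it is nonzero.
\item[c)] The subgroup generated by all the classes \(\Fib(a,x)\), with \(a\in\K^*(Z)\) and \(x\in\K_*(\partial\G)\), meets the subgroup generated by \([\partial_\G]^{\loc}\) only in zero.
\end{itemize}
\end{theorem}

By \cite{BM}, the boundary of this group has dimension two. Corollary \ref{cor:integral} shows that no smaller dimension is possible.

\subsection{The link}
All vertices of \(M\) will have the same link, which we describe first. Start with the complete graph on the vertices \(0,1,2,3\), and attach a square along each of its three \(4\)-cycles
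\[ q_1=(0,2,1,3),\qquad q_2=(0,3,2,1),\qquad q_3=(0,1,3,2). \]
Then attach the cone on the graph, with apex \(\infty\). The result is a regular cell complex \(Y\) with five vertices, ten edges, three squares and six triangles. It is symmetric under all permutations of \(0,1,2,3\). The link of each vertex is the complete graph on the other four. We regard the \(2\)-cells as regular Euclidean polygons.

Collapsing the cone shows that \(Y\) is homotopy equivalent to a wedge of three \(2\)-spheres. A basis of \(H_2(Y)\) is given by the cycles \(z_i=q_i-\infty*\partial q_i\). For a vertex \(v\), let
\[ \lambda_v\colon H_2(Y)\to H_2(Y,Y\setminus v)\cong H_1(\Lk v) \]
be the natural map. On chains, it sends an oriented polygon \((\ldots,u,v,u',\ldots)\) to the edge \([u',u]\). Use the basis
\[ c_1=(0,2,3),\qquad c_2=(0,3,1),\qquad c_3=(0,1,2) \]
of \(H_1(\Lk\infty)\). Since \(\lambda_\infty z_i=-\partial q_i\), we find
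\begin{equation}
\label{eq:lambda}
\begin{aligned}
\lambda_0z_1&=(\infty,2,3), & \lambda_0z_2&=(\infty,3,1), & \lambda_0z_3&=(\infty,1,2),\\
\lambda_\infty z_1&=c_2+c_3, & \lambda_\infty z_2&=c_3+c_1, & \lambda_\infty z_3&=c_1+c_2.
\end{aligned}
\end{equation}
So \(\lambda_0\) is bijective, while \(\lambda_\infty\) is injective with image of index two.

Let \(\alpha\colon\Lk 0\to\Lk\infty\) be the isomorphism of graphs given by
\[ \infty\mapsto 1,\qquad 1\mapsto 2,\qquad 2\mapsto 3,\qquad 3\mapsto 0, \]
and let \(T=(\alpha_*\circ\lambda_0)^{-1}\circ\lambda_\infty\), an endomorphism of \(H_2(Y)\cong\Z^3\).

\begin{lemma}
\label{lem:T}
\(\bigcap_{n\ge 0}T^nH_2(Y)=0\).
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, \(\alpha_*\circ\lambda_0\) sends \(z_1,z_2,z_3\) to \(-c_2\), \(-c_3\), \(c_1+c_2+c_3\). Hence
\[ Tz_1=-z_1-z_2,\qquad Tz_2=z_1+z_3,\qquad Tz_3=z_2+z_3. \]
The characteristic polynomial of \(T\) is \(t^3-t-2\). It has no rational root, so it is irreducible, and \(\det T=2\). Let \(\Lambda\) be the intersection. As \(T\) is injective, \(T\Lambda=\Lambda\). If \(\Lambda\neq 0\), then \(\Lambda\) has rank three by irreducibility, which forces \(\det T=\pm1\). So \(\Lambda=0\).
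\end{proof}

To get hyperbolicity we subdivide. A simplicial complex is \emph{flag-no-square} if it is flag and every \(4\)-cycle in it has a diagonal. Dranishnikov's subdivision of a \(2\)-dimensional simplicial complex bisects each edge and cuts each triangle into ten, as follows. Inside the triangle place a small triangle, with one vertex opposite each corner, and join that vertex to the corner and to the midpoints of the two sides at the corner. The result is always flag-no-square \cite{Dra}, \cite[\S 2]{PS}.

Let \(N\) be Dranishnikov's subdivision of the barycentric subdivision of \(Y\). The barycentric subdivision has \(24\) vertices, \(80\) edges and \(60\) triangles. So the numbers of vertices, edges and triangles of \(N\) are
\begin{equation}
\label{eq:fvector}
24+80+3\cdot 60=284,\qquad 2\cdot 80+12\cdot 60=880,\qquad 10\cdot 60=600.
\end{equation}
The vertices \(0\) and \(\infty\) are not adjacent in \(N\). Their links \(L_0\) and \(L_\infty\) in \(N\) are their links in \(Y\) with every edge cut into four. So \(\alpha\) induces a simplicial isomorphism \(L_0\to L_\infty\).

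For a simplex \(\sigma\) of \(N\), possibly empty, let \(N-\sigma\) be the full subcomplex on the vertices not in \(\sigma\).

\begin{lemma}
\label{lem:punctured}
\(\widetilde H^i(N-\sigma)=0\) for all \(\sigma\) and all \(i\le 1\).
\end{lemma}

\begin{proof}
This is clear for \(\sigma=\emptyset\). Otherwise \(N-\sigma\) is a deformation retract of the complement \(Y\setminus\sigma\) of the closed simplex. The simplex \(\sigma\) lies in a triangle of the barycentric subdivision, so the open cells of \(Y\) which meet \(\sigma\) form a chain under the face relation. Choose \(y\in\sigma\) in the smallest of them. The union of the open cells whose closures contain \(y\) is an open cone with apex \(y\), and \(\sigma\) is a compact star-shaped subset of it. Pushing radially away from \(y\) shows that the inclusion of \(Y\setminus\sigma\) in \(Y\setminus y\) is a homotopy equivalence.

The space \(Y\setminus y\) is nonempty and connected, since \(Y\) and the links of all its points are connected. It remains to show that \(H_1(Y\setminus y)\) is finite. As \(H_1(Y)=0\), this group is the cokernel of
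\[ H_2(Y)\to H_2(Y,Y\setminus y). \]
By \eqref{eq:lambda} and symmetry, the cokernel is \(\Z/2\) for \(y=\infty\) and is zero at the other vertices. Any other \(y\) lies in an open cell with a vertex \(v\neq\infty\), and determines a point \(\bar y\in\Lk v\). The map is then \(\lambda_v\) followed by
\[ H_1(\Lk v)\to H_1(\Lk v,\Lk v\setminus\bar y)\cong H_2(Y,Y\setminus y). \]
This is onto, because no point disconnects the complete graph on four vertices.
\end{proof}

\subsection{The cube complex}
Let \(S\) be the set of the \(282\) vertices of \(N\) other than \(0\) and \(\infty\), and let \(N'\) be the full subcomplex on \(S\). It contains \(L_0\) and \(L_\infty\). We use a standard construction (see \cite{Dav}). For a subcomplex \(L\subset N'\), let \(P_L\) be the union of the faces of the cube \([-1,1]^S\) whose set of free coordinates is empty or spans a simplex of \(L\). It contains all vertices of the cube, and the link of each of them in \(P_L\) is \(L\). The complex \(P_{N'}\) contains all edges of the cube, so it is connected.

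Extend \(\alpha\colon L_0\to L_\infty\) in any way to a permutation of \(S\). The corresponding permutation of coordinates restricts to an isomorphism \(\alpha\colon P_{L_0}\to P_{L_\infty}\). Define
\[ M:=\bigl(P_{N'}\sqcup P_{L_0}\times[0,1]\bigr)\big/\ (y,0)\sim y,\ \ (y,1)\sim\alpha(y). \]
Call the edges \(\{v\}\times[0,1]\) \emph{special}, and orient them from \(0\) to \(1\). Each vertex of \(M\) has one outgoing and one incoming special edge. In the link of the vertex, the first cones off \(L_0\subset N'\) and the second cones off \(L_\infty\). So every link is identified with \(N\), with the outgoing special edge corresponding to \(0\) and the incoming one to \(\infty\).

A compact cube complex with flag-no-square links is nonpositively curved and has hyperbolic fundamental group \cite[4.2.C]{Gro}, \cite[Appendix I]{Dav}. So \(\G=\pi_1(M)\) is torsion-free and hyperbolic. The universal cover \(Z\) is a CAT(0) cube complex, and its visual boundary \(X\) is \(\partial\G\).

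\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
a) For the vanishing statement we use the filtration by distance from a base vertex, as Brady and Meier do in \cite{BrM}. Distance is measured in the \(1\)-skeleton of \(Z\). Each cube has a unique vertex nearest to the base vertex. At a vertex \(v\), the edges leading towards the base vertex span a simplex \(\sigma_v\) of the link \(N\), which is empty if \(v\) is the base vertex. The cubes with nearest vertex \(v\) correspond to the simplices of \(N-\sigma_v\), including the empty one.

Let \(F_n\subset C^*_c(Z)\) consist of the cochains supported on cubes whose nearest vertex has distance at most \(n\). These are subcomplexes which exhaust \(C^*_c(Z)\). The quotient \(F_n/F_{n-1}\) is the sum, over the vertices \(v\) at distance \(n\), of the augmented cochain complexes \(\widetilde C^{*-1}(N-\sigma_v)\). By Lemma \ref{lem:punctured} and induction, \(H^i(F_n)=0\) for \(i\le 2\). Hence \(H^i_c(Z)=0\) for \(i\neq 3\).

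As \(Z\) has dimension three, a homomorphism \(H^3_c(Z)\to\Z\) is the same as a possibly infinite cellular \(3\)-cycle \(b\) with integer coefficients. The coefficients of the cubes at a vertex \(v\) form a \(2\)-cycle \(b_v\in H_2(N)=H_2(Y)\) in its link.

Consider a special edge from \(v\) to \(v'\). The \(3\)-cubes containing it correspond to the edges of \(L_0\) when seen from \(v\), and to their images under \(\alpha\) when seen from \(v'\). The direction of the special edge is reversed between the two ends. Therefore
\[ \alpha_*\lambda_0(b_v)=-\lambda_\infty(b_{v'}),\qquad\text{that is,}\qquad b_v=-Tb_{v'}. \]
Every vertex has an outgoing special edge, so this can be iterated, and \(b_v\in T^nH_2(Y)\) for all \(n\). By Lemma \ref{lem:T}, \(b_v=0\) for all \(v\). So \(b=0\).

b) The complex \(M\) has \(2^{282}\) vertices, and an \(i\)-cube has \(2^i\) corners. By \eqref{eq:fvector},
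\[ \chi(\G)=2^{282}\Bigl(1-\frac{284}{2}+\frac{880}{4}-\frac{600}{8}\Bigr)=2^{284}. \]
Now apply Proposition \ref{prop:order} and (L4).

c) By a) and Theorem \ref{thm:main}, \(\Fib(a,x)=0\) whenever \(x\) is reduced. Fix a point \(\xi\in X\). Every class in \(\K_*(X)\) is a reduced class plus a multiple of \([\xi]\). So the subgroup generated by the fibre classes is the image of the homomorphism
\[ \Phi\colon\K^*(Z)\to\RKK^\G_*(Z;C(X),\C),\qquad \Phi(a)=\Fib(a,[\xi]). \]
By a) and the Atiyah--Hirzebruch spectral sequence, \(\K^0(Z)=0\) and \(\K^1(Z)\cong H^3_c(Z)\), generated by the Bott classes of the open \(3\)-cubes. For \(g\in\G\), Lemma \ref{lem:natural} gives \(\Phi(ga)=\Fib(a,[g^{-1}\xi])\). This equals \(\Phi(a)\), since \([g^{-1}\xi]-[\xi]\) is reduced. So \(\Phi\) factors through the coinvariants \(H^3_c(Z)_\G=H^3(M)\).

Let \(u\colon\C\to C(X)\) be the unit map. By Lemma \ref{lem:natural},
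\[ \inflate(u)\cdot\Phi(a)=\Fib(a,1_\C)\in\RKK^\G_1(Z;\C,\C)=\K^1(M). \]
If \(a\) is the Bott class of an open \(3\)-cube, then \(-\Fib(a,1_\C)\) is the sum of its translates, which is the Bott class of the image of the cube in \(M\). So the induced map \(H^3(M)\to\K^1(M)\) is, up to sign, the edge homomorphism of the Atiyah--Hirzebruch spectral sequence of \(M\). Its kernel is the image of \(d_3\colon H^0(M)\to H^3(M)\), which is zero. We conclude that composition with \(\inflate(u)\) is injective on the image of \(\Phi\).

On the other hand, \(u\) factors through \(q\), and \(q\cdot\iota=0\). So \(\inflate(u)\cdot[\partial_\G]^{\loc}=0\). A multiple of \([\partial_\G]^{\loc}\) which lies in the image of \(\Phi\) is therefore zero.
\end{proof}

\begin{remark}
Among CAT(0) groups the failure is not confined to torsion classes. Let \(\G\times\Z\) act on \(Z\times\R\), with its visual boundary. The argument for c) shows that the integral fibre classes generate a quotient of \(H^3(M)\), which is finite by a). But the boundary class has infinite order, by Proposition \ref{prop:order}. We do not have a hyperbolic example in which the boundary class has infinite order.
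\end{remark}

\section{The index formula for boundary actions}
\label{sec:index}

We return to an arbitrary boundary \(X\) of \(\G\), and to arbitrary coefficients \(R\). Let
\[ \delta\colon\K_1(C(X)\rtimes\G)\to\Z \]
be the boundary map of \eqref{eq:bdext}, and let
\[ \mu\colon\KK^\G_*(C_0(Z),A)\to\K_*(A\rtimes\G) \]
be the Baum--Connes assembly map, which is descent followed by product with \([P]\).

A class \(\varphi\in\KK^\G_1(C_0(Z),C(X))\) and a class \(a\in\K^*(Z;R)\) determine \(a\cdot\varphi_0\in\K^{*+1}(X;R)\). We think of this as the restriction of \(\varphi\) to a fibre. Indeed, for a torsion-free smooth \(\K\)-oriented group and \(a=\beta\), it is up to sign the restriction to a fibre of the Poincar\'e dual of \(\varphi\) in \(\K^*(Z\times_\G X)\). Its pairing with the fundamental class of \(X\) is then the intersection index of \cite[\S 8]{Em}.

\begin{theorem}
\label{thm:index}
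For all \(\varphi\in\KK^\G_1(C_0(Z),C(X))\), all \(a\in\K^*(Z;R)\) and all reduced \(x\in\K_*(X;R)\),
\[ w(a,x)\,\delta(\mu(\varphi))=\langle a\cdot\varphi_0,x\rangle\in R. \]
\end{theorem}

\begin{proof}
By (L2) there is \(\psi\in\KK^\G_0(C_0(Z),C_0(Z))\) with \(\inflate(\psi)=\inflate(\varphi)\cdot[\partial_Z]^{\loc}\), and it satisfies \(\psi\cdot e=\varphi\cdot\iota\). By naturality of assembly, \(\mu(\psi)\) is the image of \(\mu(\varphi)\) under the boundary map of the crossed product of \eqref{eq:ext}. Hence
\[ \delta(\mu(\varphi))=\langle\mu(\psi),[\ev]\rangle=\langle[P],\psi\cdot[\ev]\rangle. \]
We compute \(\inflate(\varphi)\cdot\Fib(a,x)\) in two ways. By Theorem \ref{thm:main}, it is the inflation of \((\psi\cdot[\ev])\otimes w(a,x)\). By Lemma \ref{lem:natural} it equals \(\Fib(a,\varphi_0\cdot x)\), which by Proposition \ref{prop:key} is the inflation of \([\ev]\otimes\langle a\cdot\varphi_0,x\rangle\). By (L2),
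\[ (\psi\cdot[\ev])\otimes w(a,x)=[\ev]\otimes\langle a\cdot\varphi_0,x\rangle\in\KK^\G_*(C_0(Z),B). \]
Pair both sides with \([P]\) and use \eqref{eq:cutoff}.
\end{proof}

For the Gromov boundary of a hyperbolic group, \(\mu\) is an isomorphism \cite{Ada, Tu}. Combining Theorem \ref{thm:index} with Theorem \ref{thm:main} therefore computes the boundary map completely.

\begin{corollary}
Let \(\G\) be any infinite hyperbolic group. There are classes \(a\in\K^*(Z;\Q)\) and \(x\in\K_*(\partial\G;\Q)\) such that the boundary map \(\delta\colon\K_1(C(\partial\G)\rtimes\G)\to\Z\) is given on its whole domain by
\[ \delta(\mu(\varphi))=\langle a\cdot\varphi_0,x\rangle. \]
Any pair of winding number one has this property, and the pair can be chosen integral whenever \eqref{eq:criterion} holds.
\end{corollary}

\begin{thebibliography}{00}

\bibitem{Ada} S. Adams: \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology 33 (1994), 765--783.

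\bibitem{BM} M. Bestvina, G. Mess: \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{Bow} B. H. Bowditch: \emph{Connectedness properties of limit sets}, Trans. Amer. Math. Soc. 351 (1999), 3673--3686.

\bibitem{BrM} N. Brady, J. Meier: \emph{Connectivity at infinity for right angled Artin groups}, Trans. Amer. Math. Soc. 353 (2001), 117--132.

\bibitem{Bro} K. S. Brown: \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CGM} A. Connes, M. Gromov, H. Moscovici: \emph{Group cohomology with Lipschitz control and higher signatures}, Geom. Funct. Anal. 3 (1993), 1--78.

\bibitem{CH} A. Connes, N. Higson: \emph{D\'eformations, morphismes asymptotiques et K-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 101--106.

\bibitem{Dav} M. W. Davis: \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

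\bibitem{Dra} A. N. Dranishnikov: \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

\bibitem{Em} H. Emerson: \emph{The class of a fibre in Noncommutative Geometry}, arXiv:1802.06465.

\bibitem{EM:Euler} H. Emerson, R. Meyer: \emph{Euler characteristics and Gysin sequences for group actions on boundaries}, Math. Ann. 334 (2006), 853--904.

\bibitem{EM:descent} H. Emerson, R. Meyer: \emph{A descent principle for the Dirac--dual-Dirac method}, Topology 46 (2007), 185--209.

\bibitem{EM:coassembly} H. Emerson, R. Meyer: \emph{Coarse and equivariant co-assembly maps}, arXiv:math/0611610.

\bibitem{EN} H. Emerson, B. Nica: \emph{K-homological finiteness and hyperbolic groups}, J. Reine Angew. Math. 745 (2018), 189--229.

\bibitem{Gro} M. Gromov: \emph{Hyperbolic groups}, in \emph{Essays in group theory}, MSRI Publ. 8, Springer, 1987, 75--263.

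\bibitem{Kas} G. G. Kasparov: \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{MN} R. Meyer, R. Nest: \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006), 209--259.

\bibitem{Ont} P. Ontaneda: \emph{Cocompact CAT(0) spaces are almost geodesically complete}, Topology 44 (2005), 47--62.

\bibitem{PS} P. Przytycki, J. \'Swi\c{a}tkowski: \emph{Flag-no-square triangulations and Gromov boundaries in dimension 3}, Groups Geom. Dyn. 3 (2009), 453--468.

\bibitem{RS} J. Rosenberg, C. Schochet: \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. 55 (1987), 431--474.

\bibitem{Swa} G. A. Swarup: \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. 2 (1996), 98--100.

\bibitem{Tu} J.-L. Tu: \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory 17 (1999), 215--264.

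\end{thebibliography}

\end{document}
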